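\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ndiag}{\mathcal N^{\mathrm{diag}}}
\newcommand{\Nall}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\DeclareRobustCommand{\namedref}[2]{\hyperref[#2]{#1~\ref*{#2}}}

\title[Harmonic norms by submodularity and linear retraction]
{Harmonic Norms on Quiver Representations by Submodularity and Linear Retraction}
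\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete non-Archimedean field. We give a short proof of
Ben-Bassat's theorem that polystable quiver representations over $K$ carry
split harmonic norms in the sense of Haiden--Katzarkov--Kontsevich--Pandit
(HKKP), including its assertions about minimizers of the HKKP potential. The
potential is submodular, and for a stable representation a pointwise upper
limit of approximate minimizers is a minimizer. To obtain a split one, we
diagonalize the arrows over an immediate extension of $K$ and apply a
$K$-linear functional to the coordinates of the diagonalizing bases. This
step makes no use of minimality: every norm on a representation is a limit of
split norms with exactly the same determinants and singular values.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

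Let $K$ be a field, complete for a non-Archimedean absolute value $|\cdot|$,
which may be trivial. Let $Q$ be a finite quiver with vertices $Q_0$ and
arrows $Q_1$. A representation $E$ consists of finite-dimensional $K$-spaces
$E_i$ and linear maps $\rho(a):E_{s(a)}\to E_{t(a)}$. Given
$\theta\in\R^{Q_0}$, write $\theta(U)=\sum_i\theta_i\dim U_i$ for any family
$U=(U_i)_{i\in Q_0}$ of vector spaces. We say that $E$ is
\emph{$\theta$-semistable} if $\theta(E)=0$ and $\theta(U)\geq0$ for all
subrepresentations $U$. If in addition $E\ne0$ and $\theta(U)>0$ for
$0\ne U\ne E$, it is \emph{$\theta$-stable}. Finite direct sums of
$\theta$-stable representations, including the empty sum, are
\emph{$\theta$-polystable}.

Over $\mathbb C$, King \cite{King} used the Kempf--Ness theorem
\cite{KempfNess} to characterize polystability by the existence of Hermitian
metrics solving a moment-map equation. Haiden, Katzarkov, Kontsevich, and
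Pandit introduced the non-Archimedean counterparts of these metrics, called
harmonic norms, together with a potential $S_E$ on the space $\Nall(E)$ of
norms on $E$. They showed that polystability implies the existence of a
harmonic norm, which in turn implies semistability, provided that $K$ is
spherically complete \cite[Theorem~6.23]{HKKP}. Under that hypothesis every
norm is \emph{split}, that is, has an orthogonal basis. They asked whether
the hypothesis is needed \cite[Question~6.24]{HKKP}, and Ben-Bassat proved
that it is not. The terms in his theorem are defined in
\namedref{Section}{sec:prelim}.

\begin{theorem}[{Ben-Bassat \cite[Theorem~1.1]{BB}}]\label{thm:main}
Let $E$ be a representation of a finite quiver $Q$ over a complete
non-Archimedean field $K$. Let $S_E$ be the potential attached to
$\theta\in\R^{Q_0}$, weak ramps $(f_a)_{a\in Q_1}$, and nonzero vectors in the
lines $\det E_i$.
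\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $E$ is $\theta$-polystable, then $S_E$ has a global minimizer on
$\Nall(E)$, and $E$ has a split harmonic norm.
\item If $E$ has a split harmonic norm, then $E$ is $\theta$-semistable.
\item If $\theta(E)=0$ and $h\in\Nall(E)$ is a global minimizer of $S_E$,
then some split norm $k$ has $S_E(k)=S_E(h)$ and gives every arrow the same
singular values as $h$ does.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the one in \cite{BB}. It finds a minimizer
by combining Moret-Bailly's closed-image theorem \cite{MB}, a coercivity
estimate, and convex analysis on a complete CAT(0) space. For~(iii), it
replaces the ramps by piecewise-linear functions, passes to an auxiliary
quiver, and proves a semistable reduction theorem over the graded residue
field, using a fixed-point argument and a descent on Harder--Narasimhan
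data. The proof below uses none of these tools. It quotes only the four
standard facts about norms listed in \namedref{Subsection}{subsec:norms}, and
it assumes no result of \cite{BB} or \cite{HKKP}.

There are two ideas. The first is that $S_E$ is submodular for the pointwise
order on norms. A pointwise upper limit of approximate minimizers is then a
nonzero seminorm $g$ such that $S_E(\max\{k,g\})\leq S_E(k)$ for every norm
$k$. A nonzero kernel of $g$ would violate stability, and if the kernel is
zero, $g$ is a minimizer. This is \namedref{Section}{sec:existence}.

The second is that (iii) is a special case of a statement in linear algebra,
in which neither stability nor minimality appears.

\begin{theorem}\label{thm:replacement}
Let $E$ be any representation and let $h\in\Nall(E)$ be any norm. There are
split norms $k$, arbitrarily close to $h$, that induce the same norm as $h$ on
every $\det E_i$ and give every arrow the same singular values as $h$. In
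particular, $S_E(k)=S_E(h)$ for all $\theta$ and all ramps.
\end{theorem}

To prove this, we pass to an immediate extension $L/K$ over which $h$ splits.
There each arrow is diagonal in a pair of orthogonal bases. The equations
saying so are $K$-linear in the basis vectors, so they survive when a
$K$-linear functional is applied to the coordinates. In
\namedref{Section}{sec:retractions} we choose the functional so that
orthogonality and determinants survive too. The link between minimizers and
harmonic norms is made in \namedref{Section}{sec:harmonicity}, and
\namedref{Section}{sec:example} illustrates the construction over the Novikov
field. We do not reprove the linear coercivity bound of \cite{BB}, or its
result that harmonic norms are minimizers; neither is part of
\namedref{Theorem}{thm:main}.

Several ingredients come from earlier work. The determinant identity
\eqref{eq:hinge} is \cite[Lemma~5.2]{BB}; there it is used at finitely many
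thresholds, while we integrate it over all of them. The direct-sum inequality
in \namedref{Lemma}{lem:directsum} occurs in \cite[Lemma~3.9]{BB}, and the
results of \namedref{Section}{sec:harmonicity} are contained in
\cite[Corollary~4.2]{BB}, which follows \cite[Lemma~6.28]{HKKP}. We derive
them from the integrated identity. An immediate extension is also used, for a
different purpose, in \cite[Lemma~4.13]{BB}. Submodular functions on buildings
of type~$A$ were studied, for discrete valuations, by Hirai
\cite[Section~3]{Hirai}. Taking a limit of approximate minimizers with
summable errors is a device familiar from proofs of the Hahn decomposition
theorem; compare \cite{Doss}. The functional in \namedref{Lemma}{lem:retraction}
is an instance of the classical $(1+\varepsilon)$-form of the non-Archimedean
Hahn--Banach theorem \cite{vanRooij}.

\section{Norms, singular bases, and graded flags}\label{sec:prelim}

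\subsection{Norms and orthogonal bases}\label{subsec:norms}

Let $V$ be a finite-dimensional $K$-space. A \emph{seminorm} is a function
$p:V\to\R_{\geq0}$ with $p(\xi v)=|\xi|p(v)$ and
$p(v+w)\leq\max\{p(v),p(w)\}$. It is a \emph{norm} if its kernel $\{p=0\}$ is
zero. Nonzero vectors $b_j$ are \emph{orthogonal} for a norm $p$ if
$p(\sum_j\xi_jb_j)=\max_j|\xi_j|p(b_j)$ for all scalars $\xi_j$, and the
numbers $p(b_j)$ are their \emph{weights}. Let $\Nall(V)$ be the set of norms
and $\Ndiag(V)$ the subset of split norms. The topology on $\Nall(V)$ is that
of the Goldman--Iwahori distance \cite{GI},
\[
 d_\infty(p,q)=\inf\{\tau\geq0\mid e^{-\tau}p\leq q\leq e^\tau p\}.
\]
We take the following facts from the literature. The last two are not needed
before \namedref{Section}{sec:retractions}.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F:density} The distance $d_\infty$ is finite, and $\Ndiag(V)$ is
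dense in $\Nall(V)$ \cite[Proposition~1.6 and Theorem~1.19]{BE}.
\item\label{F:common} Any two split norms on $V$ have a common orthogonal
basis \cite[Proposition~1.14]{BE}.
\item\label{F:extension} For a complete valued extension $L/K$, put
$V_L=V\otimes_KL$. There is a continuous map $\Nall(V)\to\Nall(V_L)$,
$p\mapsto p_L$, such that each $p$-orthogonal basis is $p_L$-orthogonal with
the same weights \cite[Definition~1.24 and Proposition~1.25]{BE}.
\item\label{F:immediate} There is a complete valued extension $L/K$ that is
\emph{immediate}, meaning that it has the same value group and residue field,
and over which every finite-dimensional norm is split. Any maximally complete
immediate extension will do; see \cite[Corollary~6]{Poonen} for its existence
and \cite[Lemma~1.12]{BE} for the splitting.
\end{enumerate}

Fix a set $\Sigma\subseteq\R$ of representatives of $\R/\ln|K^\times|$, and
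form the graded vector space
\[
 \gr_pV=\bigoplus_{\alpha\in\Sigma}\{p\leq e^\alpha\}/\{p<e^\alpha\}
\]
over the residue field. A vector $v\ne0$ has a scalar multiple of norm
$e^\alpha$ with $\alpha\in\Sigma$. The class of this multiple spans a
homogeneous line $\bar v\subseteq\gr_pV$, the \emph{initial line} of $v$. A
linear combination has smaller norm than its largest terms exactly when those
terms, after scaling, cancel in $\gr_pV$. Hence a family is orthogonal if and
only if its initial lines are independent. The initial lines of an orthogonal
basis span $\gr_pV$, so $\dim\gr_pV=\dim V$ when $p$ is split.

\begin{lemma}\label{lem:bases}
Let $p$ be a split norm on $V$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $(b_j)$ is orthogonal and $p(b_j'-b_j)<p(b_j)$ for all $j$, then
$(b_j')$ is orthogonal with the same weights.
\item Every orthogonal family extends to an orthogonal basis.
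\item For every basis $v_1,\ldots,v_n$ there is an orthogonal basis with
$u_j\in v_j+\sum_{i<j}Kv_i$. In particular, the restriction of $p$ to any
subspace is split.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $b_j$ and $b_j'$ have the same norm and initial line. For (ii),
complete the given initial lines to a decomposition of $\gr_pV$ with initial
lines of an orthogonal basis. For (iii), extend $u_1,\ldots,u_{j-1}$ to an
orthogonal basis, and obtain $u_j$ from $v_j$ by deleting its components along
$u_1,\ldots,u_{j-1}$.
\end{proof}

\subsection{Determinants and singular values}

A norm $p$ on $V$ induces a norm $p|_U$ on a subspace $U$ and, by taking
infima over cosets, a norm $p/U$ on $V/U$. On $\bigwedge^jV$ it induces the
largest norm for which
\begin{equation}\label{eq:hadamard}
 \|v_1\wedge\cdots\wedge v_j\|\leq p(v_1)\cdots p(v_j)
 \qquad\text{for all }v_1,\ldots,v_j\in V.
\end{equation}
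Expansion in an orthogonal basis of $V$ shows that the exterior products of
its members form an orthogonal basis of $\bigwedge^jV$, and that they give
equality in \eqref{eq:hadamard}. Fix $0\ne\omega\in\det V$ and put
$\ell(p)=\ln\|\omega\|$. Changing $\omega$ adds a constant to $\ell$, and
$\ell(e^\tau p)=\ell(p)+\tau\dim V$.

For seminorms $p,q$, let $p\vee q$ be their pointwise maximum. For norms
$p,q$, let $p\wedge q$ be the supremum of all norms lying below both; such
norms exist by \ref{F:density}. All the operations just described are
monotone and homogeneous under common rescaling, hence continuous. By
\ref{F:density}, an identity or weak inequality between continuous functions
of norms therefore holds in general once it holds for split norms. We say
that it follows \emph{by density}.

\begin{lemma}\label{lem:det}
Let $p,q\in\Nall(V)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
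\item $\ell(p\vee q)+\ell(p\wedge q)=\ell(p)+\ell(q)$.
\item $\ell(p)=\ell(p|_U)+\ell(p/U)$ for every subspace $U$, when the
determinant vectors are chosen compatibly.
\item If $p\leq q$, then $d_\infty(p,q)\leq\ell(q)-\ell(p)$.
\item A monotone sequence of norms lying between two fixed norms converges
for $d_\infty$ to its pointwise limit.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $p,q$ are split. A common orthogonal basis is also orthogonal for
$p\vee q$ and $p\wedge q$, whose weights are the maxima and minima of the given
weights. This proves (i) and the inequality
$d_\infty(p,p\vee q)\leq\ell(p\vee q)-\ell(p)$. An orthogonal basis containing
a basis of $U$ gives (ii). These three statements extend by density, which
proves (i)--(iii). In (iv), the values of $\ell$ are monotone and bounded, so
the sequence is Cauchy for $d_\infty$ by (iii).
\end{proof}

Let $T:(V,p)\to(W,q)$ be a linear map of rank $r$. Its (logarithmic)
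\emph{singular values} $\sigma_1,\ldots,\sigma_r$ are defined through operator
norms by
\[
 \sigma_1+\cdots+\sigma_j=\ln\|{\textstyle\bigwedge^j}T\|,
 \qquad 1\leq j\leq r.
\]
They depend continuously on $(p,q)$, and their list is the \emph{singular
profile} of \cite{BB}. For split $p,q$ and $c\in\R$, the \emph{singular
filtrations} are the graded subspaces $\F^-_{\leq c}\subseteq\gr_pV$ and
$\F^+_{\geq c}\subseteq\gr_qW$ whose homogeneous lines are, respectively,
\[
 \bar v\quad\text{with }v\ne0,\ q(Tv)\leq e^cp(v),
 \qquad\text{and}\qquad
 \overline{Tv}\quad\text{with }v\ne0,\ q(Tv)\geq e^cp(v).
\]
The next lemma is the usual singular value decomposition; compare
\cite[Lemma~2.11]{BB}.

\begin{lemma}\label{lem:svd}
If $p,q$ are split, there are orthogonal bases $(x_j)$ of $V$ and $(y_j)$ of
$W$ with
\begin{equation}\label{eq:svd}
 Tx_j=y_j\quad(j\leq r),\qquad Tx_j=0\quad(j>r).
\end{equation}
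We call them \emph{singular bases}. For any such pair, after reordering,
$\sigma_j=\ln q(y_j)-\ln p(x_j)$ for $j\leq r$. With $\sigma_j=-\infty$ for
$j>r$, one has
\begin{equation}\label{eq:filtrations}
 \F^-_{\leq c}=\bigoplus_{\sigma_j\leq c}\bar x_j,\qquad
 \F^+_{\geq c}=\bigoplus_{\sigma_j\geq c}\bar y_j.
\end{equation}
\end{lemma}
\begin{proof}
By \namedref{Lemma}{lem:bases}, $\ker T$ has an orthogonal complement $V'$,
and both $p$ and $q\circ T$ are split norms on $V'$. Take a common orthogonal
basis $x_1,\ldots,x_r$ of $V'$, adjoin an orthogonal basis of $\ker T$, and
extend $Tx_1,\ldots,Tx_r$ to an orthogonal basis of $W$.

In singular bases every $\bigwedge^jT$ is diagonal, which gives the formula
for $\sigma_j$ once the ratios $q(y_j)/p(x_j)$ are in decreasing order. The
inclusions $\supseteq$ in \eqref{eq:filtrations} are clear. Conversely, let
$v=\sum_j\xi_jx_j\ne0$. If $q(Tv)\leq e^cp(v)$, then $p(\xi_jx_j)<p(v)$
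whenever $\sigma_j>c$. If $q(Tv)\geq e^cp(v)$, then $q(\xi_jTx_j)<q(Tv)$
whenever $\sigma_j<c$. These terms do not affect the initial lines of $v$ and
$Tv$, respectively.
\end{proof}

\subsection{Weak ramps, the potential, and harmonicity}

We follow \cite[Section~6.3]{HKKP} and \cite{BB}. A \emph{weak ramp} is a
$C^1$ function $f:\R\to\R$ that has a finite limit $f(-\infty)$ and whose
derivative is an increasing bijection $\R\to(0,\infty)$. Fix $\theta$ and a
weak ramp $f_a$ for each arrow.

A norm or seminorm on $E$ is a choice of one on each $E_i$. Order, splitness,
convergence, and the operations above are understood vertexwise, and
$\Nall(E)=\prod_i\Nall(E_i)$. For $h\in\Nall(E)$, let $\sigma_{a,j}(h)$,
$1\leq j\leq r_a=\rk\rho(a)$, be the singular values of $\rho(a)$. The
\emph{potential} is the continuous function
\begin{equation}\label{eq:potential}
 S_E(h)=\sum_{a\in Q_1}\sum_{j=1}^{r_a}f_a(\sigma_{a,j}(h))
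        -\sum_{i\in Q_0}\theta_i\ell(h_i).
\end{equation}
Its minimizers do not depend on the determinant vectors, and
$S_E(e^\tau h)=S_E(h)-\tau\theta(E)$.

Let $h$ be split, write $\gr E=(\gr_{h_i}E_i)_i$, and let $\F^{a\pm}$ be the
singular filtrations of $\rho(a)$. A \emph{subobject} $A\subseteq\gr E$ is any
family of graded subspaces $A_i\subseteq\gr_{h_i}E_i$, filtered by
intersection. Let $m^-_{a,\lambda}(A)$ and $m^+_{a,\lambda}(A)$ be the sizes
of the jumps at $c=\lambda$ of $\dim(A_{s(a)}\cap\F^{a-}_{\leq c})$ and
$\dim(A_{t(a)}\cap\F^{a+}_{\geq c})$, and set
\[
 \theta^\star(A)=\theta(A)+\sum_{a,\lambda}f_a'(\lambda)
   \bigl(m^-_{a,\lambda}(A)-m^+_{a,\lambda}(A)\bigr).
\]

\begin{definition}\label{def:harmonic}
A split norm on $E$ is \emph{harmonic} if $\theta^\star(\gr E)=0$ and
$\theta^\star(A)\geq0$ for every subobject $A\subseteq\gr E$.
\end{definition}

Both $S_E$ and $\theta^\star$ are integrals of simpler quantities. Let $\mu_a$
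be the positive measure on $\R$ with $\mu_a((-\infty,c])=f_a'(c)$; it has no
atoms. For $c\in\R$ put
\begin{align*}
 \Phi_{a,c}(h)&=\textstyle\sum_{j=1}^{r_a}\max\{\sigma_{a,j}(h)-c,0\},\\
 H_{a,c}(h)&=h_{s(a)}\vee e^{-c}\bigl(h_{t(a)}\circ\rho(a)\bigr)
            \in\Nall(E_{s(a)}),\\
 \delta_{a,c}(A)&=\dim A_{s(a)}-\dim(A_{s(a)}\cap\F^{a-}_{\leq c})
                 -\dim(A_{t(a)}\cap\F^{a+}_{\geq c}).
\end{align*}

\begin{lemma}\label{lem:integral}
For every $h\in\Nall(E)$,
\begin{gather}
 \Phi_{a,c}(h)=\ell(H_{a,c}(h))-\ell(h_{s(a)}),\label{eq:hinge}\\
 S_E(h)=\sum_ar_af_a(-\infty)+\sum_a\int\Phi_{a,c}(h)\,d\mu_a(c)
        -\sum_i\theta_i\ell(h_i).\label{eq:Sintegral}
\end{gather}
If $h$ is split, then so is $H_{a,c}(h)$, and every subobject $A$ satisfies
\begin{equation}\label{eq:degreeintegral}
 \theta^\star(A)=\theta(A)+\sum_a\int\delta_{a,c}(A)\,d\mu_a(c).
\end{equation}
\end{lemma}
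\begin{proof}
For split $h$, take singular bases of $\rho(a)$. Then $(x_j)$ is orthogonal
for $H_{a,c}(h)$, with weights $h_{s(a)}(x_j)\max\{1,e^{\sigma_j-c}\}$. This
gives splitness and, by density, \eqref{eq:hinge}. Tonelli's theorem gives
$f_a(\sigma)=f_a(-\infty)+\int\max\{\sigma-c,0\}\,d\mu_a(c)$, and hence
\eqref{eq:Sintegral}. For large $c$, $\F^{a-}_{\leq c}$ is the whole space and
$\F^{a+}_{\geq c}=0$. Thus
$\delta_{a,c}(A)=\sum_{\lambda>c}(m^-_{a,\lambda}(A)-m^+_{a,\lambda}(A))$ for
all but finitely many $c$, and integration gives \eqref{eq:degreeintegral}.
\end{proof}

\section{Submodularity and existence of minimizers}\label{sec:existence}

\subsection{Two inequalities for the potential}

\begin{lemma}\label{lem:submodular}
For all $h,k\in\Nall(E)$,
\[
 S_E(h\vee k)+S_E(h\wedge k)\leq S_E(h)+S_E(k).
\]
\end{lemma}
\begin{proof}
The map $H=H_{a,c}$ satisfies $H(h\vee k)=H(h)\vee H(k)$ and, being monotone,
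$H(h\wedge k)\leq H(h)\wedge H(k)$. By \namedref{Lemma}{lem:det}(i) and
monotonicity of $\ell$, the asserted inequality holds for $\ell\circ H$ in
place of $S_E$, and it is an equality for each $h\mapsto\ell(h_i)$. Now apply
\eqref{eq:hinge} and \eqref{eq:Sintegral}.
\end{proof}

\begin{lemma}\label{lem:directsum}
If $S_{E'}$ and $S_{E''}$ have global minimizers, so does
$S_{E'\oplus E''}$.
\end{lemma}
\begin{proof}
Let $h$ be a norm on $E=E'\oplus E''$, with restriction $h'$ to $E'$ and
quotient $h''$ on $E/E'=E''$. The norm $H_{a,c}(h)$ restricts to
$H_{a,c}(h')$, and its quotient is at least $H_{a,c}(h'')$. With compatible
determinant vectors, \namedref{Lemma}{lem:det}(ii), \eqref{eq:hinge}, and
\eqref{eq:Sintegral} give
\[
 S_E(h)\geq S_{E'}(h')+S_{E''}(h'').
\]
Equality holds throughout if $h(v',v'')=\max\{h'(v'),h''(v'')\}$. So this
orthogonal sum is a minimizer whenever $h'$ and $h''$ are.
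\end{proof}

\subsection{An upper limit of approximate minimizers}

The next construction works even when $S_E$ is unbounded below.

\begin{proposition}\label{prop:limsup}
If $E\ne0$ and $\theta(E)=0$, there is a nonzero seminorm $g$ on $E$ such that
\begin{equation}\label{eq:improves}
 S_E(k\vee g)\leq S_E(k)\qquad\text{for all }k\in\Nall(E).
\end{equation}
\end{proposition}
\begin{proof}
Fix a split norm $h^0$ and an orthogonal basis at each vertex. For $n\geq1$
let
\[
 I_n=\{h\in\Nall(E)\mid e^{-n}h^0\leq h\leq h^0\}.
\]
The ramps are bounded below, so $S_E$ is bounded below on $I_n$. Choose
$h^n\in I_n$ with $S_E(h^n)\leq\inf_{I_n}S_E+2^{-n}$. Multiply $h^n$ by the
largest constant that keeps it below $h^0$. It stays in $I_n$, its potential
is unchanged, and it now agrees with $h^0$ on one of the chosen basis vectors.
Some basis vector occurs for infinitely many $n$. Therefore the pointwise
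upper limit $g=\limsup_nh^n$ is a nonzero seminorm.

Given $k$, take $n$ so large that $k\geq e^{-n}h^0$. Then $k\wedge h^n\in I_n$,
and \namedref{Lemma}{lem:submodular} gives
\[
 S_E(k\vee h^n)\leq S_E(k)+S_E(h^n)-S_E(k\wedge h^n)\leq S_E(k)+2^{-n}.
\]
Repeating this with $k\vee h^n$ and $n+1$ in place of $k$ and $n$, and so on,
we obtain
\[
 S_E(k\vee h^n\vee\cdots\vee h^m)\leq S_E(k)+2^{1-n}\qquad(m\geq n).
\]
Let $m\to\infty$ and then $n\to\infty$. Both limits are monotone and stay
between $k$ and $k\vee h^0$. By \namedref{Lemma}{lem:det}(iv) and continuity
of $S_E$, they yield \eqref{eq:improves}.
\end{proof}

\begin{theorem}\label{thm:existence}
If $E$ is $\theta$-polystable, then $S_E$ has a global minimizer on
$\Nall(E)$.
\end{theorem}
\begin{proof}
The case $E=0$ is trivial, so by \namedref{Lemma}{lem:directsum} we may assume
that $E$ is $\theta$-stable. Take $g$ from
\namedref{Proposition}{prop:limsup} and put $U_i=\ker g_i$, so that $U\ne E$.
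Fix a norm $h^0\geq g$, and set $k^\tau=e^{-\tau}h^0\vee g$ for $\tau\geq0$.
On $U$ this norm equals $e^{-\tau}h^0$. Its quotient on $E/U$ lies between the
norm induced by $g$ and $h^0/U$. Hence
$\ell(k_i^\tau)=-\tau\dim U_i+O(1)$ by \namedref{Lemma}{lem:det}(ii). Since
$S_E(k^\tau)\leq S_E(e^{-\tau}h^0)=S_E(h^0)$, the quantity
\begin{equation}\label{eq:bounded}
 \sum_{a,j}f_a(\sigma_{a,j}(k^\tau))+\tau\theta(U)
\end{equation}
is bounded above as $\tau\to\infty$.

If some $v\in U_{s(a)}$ had $\rho(a)v\notin U_{t(a)}$, evaluating the operator
norm at $v$ would give $\sigma_{a,1}(k^\tau)\geq\tau-O(1)$. As
$f_a(x)/x\to\infty$ and all ramps are bounded below, \eqref{eq:bounded} would
tend to infinity. So $U$ is a proper subrepresentation. The bound on
\eqref{eq:bounded} also gives $\theta(U)\leq0$, and stability forces $U=0$.

Thus $g$ is a norm. Any $k\in\Nall(E)$ can be rescaled to satisfy $k\leq g$
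without changing $S_E(k)$, and then \eqref{eq:improves} reads
$S_E(g)\leq S_E(k)$.
\end{proof}

\section{Split minimizers and harmonicity}\label{sec:harmonicity}

By \eqref{eq:filtrations}, $\delta_{a,c}(\gr E)=0$ unless $c$ is a singular
value of $\rho(a)$. Therefore \eqref{eq:degreeintegral} gives, for every split
norm,
\begin{equation}\label{eq:totaldegree}
 \theta^\star(\gr E)=\theta(E).
\end{equation}

\begin{proposition}\label{prop:semistable}
If $E$ has a split harmonic norm, then $E$ is $\theta$-semistable.
\end{proposition}
\begin{proof}
We have $\theta(E)=0$ by \eqref{eq:totaldegree}. Give a subrepresentation $U$
the restricted norm, which is split, and consider the subobject
$A=\gr U\subseteq\gr E$. The singular filtrations of the arrows of $U$ are
contained in those of the arrows of $E$. So $\delta_{a,c}(A)$ is at most the
same quantity computed in $U$, which vanishes for all but finitely many $c$.
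By \eqref{eq:degreeintegral}, $\theta(U)=\theta(A)\geq\theta^\star(A)\geq0$.
\end{proof}

\begin{proposition}\label{prop:harmonic}
A split global minimizer $h$ of $S_E$ is harmonic.
\end{proposition}
\begin{proof}
Rescaling $h$ shows that $\theta(E)=0$, so $\theta^\star(\gr E)=0$. Let
$A\subseteq\gr E$ be a subobject. At each vertex, lift a homogeneous basis of
$A_i$ and extend the lifts to an orthogonal basis. For $\tau>0$, define
$h^\tau$ by multiplying the weights of the lifts by $e^{-\tau}$. Then
\[
 e^{-\tau}h\leq h^\tau\leq h,\qquad
 \ell(h_i^\tau)=\ell(h_i)-\tau\dim A_i.
\]
If $\bar v\subseteq A_i$, the components of $v$ along the other basis vectors
have norm less than $h_i(v)$. Hence $h_i^\tau(v)=e^{-\tau}h_i(v)$ for small
$\tau$.

Fix an arrow $a$ and a number $c$ that is not a singular value of $\rho(a)$
for $h$. We claim that
\begin{equation}\label{eq:variation}
 \Phi_{a,c}(h^\tau)-\Phi_{a,c}(h)\leq\tau\,\delta_{a,c}(A)
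 \qquad\text{for small }\tau>0.
\end{equation}
Write $T=\rho(a)$, $p=h_{s(a)}$, and $q=h_{t(a)}$. The singular filtrations
are constant near $c$, so we can choose $v_1,\ldots,v_m$ and
$w_1,\ldots,w_n$ in $E_{s(a)}$ with
\begin{align*}
 A_{s(a)}\cap\F^{a-}_{\leq c}&=\textstyle\bigoplus_i\bar v_i,
 & e^{-c}q(Tv_i)&<p(v_i),\\
 A_{t(a)}\cap\F^{a+}_{\geq c}&=\textstyle\bigoplus_j\overline{Tw_j},
 & p(w_j)&<e^{-c}q(Tw_j).
\end{align*}
The vectors $(v_i,0)$ and $(0,Tw_j)$ are orthogonal for the norm
$\max\{p,e^{-c}q\}$ on $E_{s(a)}\oplus E_{t(a)}$. By
\namedref{Lemma}{lem:bases}(i), so are $(v_i,Tv_i)$ and $(w_j,Tw_j)$. This
says that the $v_i$ and $w_j$ together are orthogonal for the split norm
$H_{a,c}(h)$; extend them to an orthogonal basis. For small $\tau$, passing to
$H_{a,c}(h^\tau)$ multiplies the norms of these $m+n$ vectors by $e^{-\tau}$
and increases no other norm. By \eqref{eq:hadamard},
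\[
 \ell(H_{a,c}(h^\tau))\leq\ell(H_{a,c}(h))-(m+n)\tau,
\]
and \eqref{eq:hinge} turns this into \eqref{eq:variation}.

For $0<\tau\leq1$, the quotients $(\Phi_{a,c}(h^\tau)-\Phi_{a,c}(h))/\tau$ are
at most $\dim A_{s(a)}$ by \eqref{eq:hinge}. They vanish for $c$ outside a
fixed half-line $(-\infty,c_0]$, which has finite $\mu_a$-measure. Fatou's
lemma, with \eqref{eq:Sintegral} and \eqref{eq:degreeintegral}, now gives
\[
 0\leq\limsup_{\tau\to0^+}\frac{S_E(h^\tau)-S_E(h)}{\tau}
  \leq\theta(A)+\sum_a\int\delta_{a,c}(A)\,d\mu_a(c)=\theta^\star(A).
 \qedhere
\]
\end{proof}

\section{Linear retractions and split attainment}\label{sec:retractions}

Fix $L$ as in \ref{F:immediate}. Because $L/K$ is immediate,
\begin{equation}\label{eq:immediate}
 \text{for every $\xi\in L^\times$ there is $\xi'\in K$ with }
 |\xi-\xi'|<|\xi|.
\end{equation}
Indeed, divide $\xi$ by an element of $K$ of the same absolute value and lift
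the residue of the quotient to $K$. Note also that $p\mapsto p_L$ preserves
$\ell$ and all singular values. For split norms this follows from
\ref{F:extension} and \namedref{Lemma}{lem:svd}, and in general by density.

\begin{definition}\label{def:retraction}
Let $M\subseteq L$ be a finite-dimensional $K$-subspace containing $1$, and
let $C>1$. A \emph{$C$-retraction} of $M$ is a $K$-linear map $\pi:M\to K$
with $\pi(1)=1$ and $|\pi(\xi)|\leq C|\xi|$ for all $\xi\in M$. For every
$K$-space $V$, we also write $\pi$ for
$\mathrm{id}\otimes\pi:V\otimes_KM\to V$.
\end{definition}

\begin{lemma}\label{lem:retraction}
For all $M$ and $C$ as above, a $C$-retraction exists. Every $C$-retraction
satisfies
\[
 p(\pi z)\leq C\,p_L(z)\qquad
 \text{for all }p\in\Nall(V),\ z\in V\otimes_KM.
\]
\end{lemma}
\begin{proof}
By \ref{F:density} there is a split norm $m$ on $M$ with
$|\cdot|\leq m\leq C|\cdot|$. Extend $1$ to an $m$-orthogonal basis and let
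$\pi(\xi)$ be the coefficient of $1$ in $\xi$. Then
$|\pi(\xi)|\leq m(\xi)/m(1)\leq C|\xi|$. The second assertion holds
coordinatewise in an orthogonal basis when $p$ is split, and follows in
general by density.
\end{proof}

A retraction only distorts norms by a factor close to $1$. The next lemma
turns this estimate into exact equalities.

\begin{lemma}\label{lem:descent}
Let $p\in\Nall(V)$, let $n=\dim V$, and let $\mathscr B$ be a finite set of
$p_L$-orthogonal bases of $V_L$. There are $M_0$ and $C_0>1$ with the
following property. For every $C$-retraction $\pi$ of a space
$M\supseteq M_0$ with $1<C\leq C_0$, there is a split norm $p'$ on $V$ such
that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\ell(p')=\ell(p)$ and $C^{-1}p\leq p'\leq C^{n-1}p$;
\item $\pi$ carries each basis in $\mathscr B$ to a $p'$-orthogonal basis of
$V$ with the same weights.
\end{enumerate}
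\end{lemma}
\begin{proof}
Fix a $K$-basis $v_1,\ldots,v_n$ of $V$. Applying
\namedref{Lemma}{lem:bases}(iii) over $L$, choose a $p_L$-orthogonal basis
\[
 u_j\in v_j+\sum_{i<j}Lv_i,
\]
and let $\Lambda=\bigoplus_jKu_j\subseteq V_L$. Let $b$ run over the finitely
many vectors of the bases in $\mathscr B$. Applying \eqref{eq:immediate} to
the nonzero coordinates of $b$ in the basis $(u_j)$ gives $b^\flat\in\Lambda$
with $p_L(b-b^\flat)<p_L(b)$. Choose $M_0$ so that $V\otimes_KM_0$ contains
every $u_j$ and every $b$, and choose $C_0>1$ so that
\begin{equation}\label{eq:gap}
 C_0^{\,n}\,p_L(b-b^\flat)<p_L(b)\qquad\text{for every }b.
\end{equation}

Now let $\pi$ be given. Since $\pi(1)=1$, we have
$\pi u_j\in v_j+\sum_{i<j}Kv_i$. So the $\pi u_j$ form a basis of $V$, and
\[
 \pi u_1\wedge\cdots\wedge\pi u_n=v_1\wedge\cdots\wedge v_n
 =u_1\wedge\cdots\wedge u_n.
\]
Define $p'$ by declaring this basis orthogonal with weights $p_L(u_j)$. Then
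$\pi:(\Lambda,p_L)\to(V,p')$ is an isometry of normed $K$-spaces, and the last
display gives $\ell(p')=\ell(p_L)=\ell(p)$. By
\namedref{Lemma}{lem:retraction}, $p(\pi u_j)\leq Cp'(\pi u_j)$ for every $j$,
so $p\leq Cp'$. Since $\ell(Cp')-\ell(p)=n\ln C$,
\namedref{Lemma}{lem:det}(iii) gives $Cp'\leq C^np$. This proves (i).

Let $(b_j)\in\mathscr B$. By \namedref{Lemma}{lem:bases}(i), $(b_j^\flat)$ is
orthogonal with weights $p_L(b_j)$. It lies in $\Lambda$, so
$(\pi b_j^\flat)$ is a $p'$-orthogonal basis with these weights. By (i),
\namedref{Lemma}{lem:retraction}, and \eqref{eq:gap},
\[
 p'(\pi b_j-\pi b_j^\flat)\leq C^n\,p_L(b_j-b_j^\flat)
 <p_L(b_j)=p'(\pi b_j^\flat).
\]
A second application of \namedref{Lemma}{lem:bases}(i) proves (ii).
\end{proof}

\begin{proof}[Proof of \namedref{Theorem}{thm:replacement}]
The norms $(h_i)_L$ are split, so each $\rho(a)_L$ has singular bases
$(x_{a,j})_j$ and $(y_{a,j})_j$. Let $\mathscr B_i$ consist of those bases that
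lie at the vertex $i$; a loop contributes two. Since $Q$ is finite, one space
$M$ and any $C$ close enough to $1$ meet the conditions of
\namedref{Lemma}{lem:descent} for all the pairs $(h_i,\mathscr B_i)$. Choose a
single $C$-retraction $\pi$ of $M$, and let $k_i$ be the resulting split norm
on $E_i$. Then $\ell(k_i)=\ell(h_i)$, and $k\to h$ as $C\to1$.

The maps $\rho(a)$ are defined over $K$ and therefore commute with $\pi$.
Applying $\pi$ to \eqref{eq:svd} gives
\[
 \rho(a)\,\pi x_{a,j}=\pi y_{a,j}\quad(j\leq r_a),\qquad
 \rho(a)\,\pi x_{a,j}=0\quad(j>r_a).
\]
By \namedref{Lemma}{lem:descent}(ii), $(\pi x_{a,j})_j$ and $(\pi y_{a,j})_j$
are thus singular bases for $k$, with unchanged weights.
\namedref{Lemma}{lem:svd} gives
$\sigma_{a,j}(k)=\sigma_{a,j}(h_L)=\sigma_{a,j}(h)$, and
\eqref{eq:potential} gives $S_E(k)=S_E(h)$.
\end{proof}

\begin{proof}[Proof of \namedref{Theorem}{thm:main}]
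Part (iii) is a special case of \namedref{Theorem}{thm:replacement}, and (ii)
is \namedref{Proposition}{prop:semistable}. If $E$ is $\theta$-polystable,
\namedref{Theorem}{thm:existence} provides a global minimizer. By (iii) there
is a split one, and it is harmonic by \namedref{Proposition}{prop:harmonic}.
This proves (i).
\end{proof}

\section{An example}\label{sec:example}

We apply the construction to the nonsplit norm of \cite[Section~6.2]{BB}. Let
$L$ be the field of complex series $\sum_{\gamma\in\R}c_\gamma z^\gamma$ with
well-ordered support, normalized by $|z|=e^{-1}$. Let $K$ be the Novikov
subfield, whose series have finitely many terms below each bound. Put
\[
 \xi=\sum_{n\geq1}z^{n/(n+1)}\in L,\qquad
 \xi_N=\sum_{n=1}^Nz^{n/(n+1)}\in K,
\]
and give $V=K^2$ the norm $p(ae_1+be_2)=|a+b\xi|$. No element of $K$ contains
all the terms of $\xi$, so $|a+b\xi|\geq e^{-1}|b|$ for $a,b\in K$. Also
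$|\xi-\xi_N|=e^{-1}C_N$ with $C_N=e^{1/(N+2)}$. Hence
$\pi_N(a+b\xi)=a+b\xi_N$ is a $C_N$-retraction of $K+K\xi$, and the split norms
\[
 p_N(ae_1+be_2)=\max\{|a+b\xi_N|,\ e^{-1}|b|\}
\]
converge to $p$. Passing to the limit over $L$ shows that $u_1=e_1$ and
$u_2=e_2-\xi e_1$ are $p_L$-orthogonal, with weights $1$ and $e^{-1}$. The
norm built from $\pi_N$ in \namedref{Lemma}{lem:descent} is therefore $p_N$,
and $e_1\wedge e_2$ has norm $e^{-1}$ for $p$ and for every $p_N$.

Now consider the $A_2$ representation $K\to V$, $1\mapsto e_2-\xi_me_1$, with
the absolute value on the source. Its singular value is $\ln|\xi-\xi_m|$ for
$p$, and $\ln\max\{|\xi_N-\xi_m|,e^{-1}\}$ for $p_N$. These agree exactly when
$N>m$. So the determinant is preserved for every $N$, while the accuracy
needed to preserve the singular values depends on the arrows, as in
\eqref{eq:gap}.

\end{document}
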